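\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\due}{due}
\DeclareMathOperator{\miss}{miss}

\begin{document}

\title{A Minimal Set Low for Speed by Forcing Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $A$ is low-for-speed if every computable language decided with oracle $A$ can also be decided without it, with only a polynomial slowdown. Downey and Harrison-Trainor proved that such a set can have minimal Turing degree, using a priority argument that combines forcing with full approximation. We give a short proof by forcing alone. A condition is a string together with a quickly computable integer-valued function, which records how many more times a path can afford to miss the splittings prescribed for it. The requirements are met one at a time, and none of them has to guess the outcome of another.
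\end{abstract}

\section{Introduction}

An oracle can change the time needed to solve problems that were solvable without it. Baker, Gill, and Solovay \cite{BGS} showed that the effect is strong enough to make $\mathsf{P}=\mathsf{NP}$ true relative to one oracle and false relative to another. At the opposite extreme are the oracles that change nothing, which computability theorists call \emph{low} for the notion at hand. Allender proposed studying lowness for running times. An oracle $A$ is \emph{low-for-speed} if, whenever a computable language is decided in time $t$ by a machine with oracle $A$, it is decided in time $p\circ t$ by a machine with no oracle, for some polynomial $p$. (Oracles are sets of binary strings. A machine writes out its query and then receives the answer in one step.)

The computable sets with this property are exactly the members of $\mathsf{P}$, and Allender asked whether there are any other examples. After a partial result of Fortnow (see \cite{BD}), Bayer and Slaman showed that there are.

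\begin{theorem}[Bayer--Slaman \cite{Bayer}]
Some non-computable c.e.\ set is low-for-speed.
\end{theorem}

Bienvenu and Downey \cite{BD} found a short finite-extension construction of a non-computable example. They also showed that computational weakness does not guarantee lowness for speed: no non-computable low c.e.\ set is low-for-speed. Another form of weakness is to have \emph{minimal} degree, that is, to be non-computable and to compute only sets which are either computable or of the same degree. They raised the following question (see \cite{DHT}).

\begin{question}
Does some minimal Turing degree contain a set that is low-for-speed?
\end{question}

Downey and Harrison-Trainor showed that the answer is yes.

\begin{theorem}[Downey--Harrison-Trainor \cite{DHT}]\label{thm:main}
Some set of minimal Turing degree is low-for-speed.
\end{theorem}

Their proof builds splitting trees simultaneously for all guesses on a tree of outcomes. The nodes carry scopes and lexicographically ordered labels which anticipate the lowness requirements of lower priority, and each simulation is synchronized with the construction of all trees of higher priority. We give a self-contained proof of Theorem \ref{thm:main} which replaces this apparatus by one integer-valued function. Each requirement is then met in a single step, without reference to the others.

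Several ingredients come from earlier work. The alternative between splitting and non-splitting trees is due to Spector \cite{Spector}. The sparse coding, and the method of either diagonalizing or simulating all possible oracles, are taken from Bienvenu and Downey \cite{BD}, who build on Bayer and Slaman. From \cite{DHT} we take the idea of keeping nodes that miss a splitting at the price of a lower label, and then counting to see that any two paths still split. (Delayed splitting also appears in \cite{Lewis,KM}.) We make a slow search quickly decidable by looking back, as in Ladner \cite{Ladner}. What is new is the notion of forcing in Definition \ref{def:cond} and the proof, in Lemma \ref{lem:split}, that it admits splitting trees.

\section{The requirements and the basic idea}\label{sec:idea}

For a finite or infinite binary sequence $Y$, let
\[ \widehat{Y}=\{0^{2^n} : Y(n)=1\}. \]
We will build $X\in 2^\omega$ and put $A=\widehat{X}$, so that $A\equiv_T X$. List the Turing functionals as $\Phi_e$, the oracle machines as $\Psi_e$, the partial computable $\{0,1\}$-valued functions on strings as $R_i$, and the c.e.\ sets as $W_e$. The requirements are those of \cite{DHT}:
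\begin{align*}
\mc{M}_e:\quad & \text{If $\Phi_e^X$ is total, then $\Phi_e^X$ is computable or $X\leq_T\Phi_e^X$.}\\
\mc{L}_{\la e,i\ra}:\quad & \text{If $R_i$ is total and $\Psi_e^A=R_i$, then $R_i$ can be computed with no oracle}\\
&\text{in time polynomial in the running time of $\Psi_e^A$.}\\
\mc{P}_e:\quad & X\neq W_e.
\end{align*}

For a string $\rho$, we regard $\Phi_e^\rho$ as a finite binary string: the initial segment of the output produced in $|\rho|$ steps with oracle $\rho$. It is computable from $\rho$ and monotone in $\rho$. Two strings \emph{$e$-split} if their outputs are incomparable, and then any extensions of them also $e$-split. A tree is \emph{$e$-splitting} if any two distinct paths through it have initial segments that $e$-split.

We write $\Psi_e[\rho](x)$ for the result of running $\Psi_e$ on input $x$ with oracle $\widehat{\rho}$ for $2^{|\rho|}-1$ steps. This is too little time to write a query of length $2^{|\rho|}$. So if $\rho\prec X$, these are exactly the first $2^{|\rho|}-1$ steps of the computation $\Psi_e^A(x)$.

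\medskip

Here is the idea of the proof. Suppose that $X$ is confined to a tree whose $n$th level can be listed in time $2^{O(n)}$. If no node $\rho$ of the tree makes $\Psi_e[\rho]$ disagree with $R_i$, then we can compute $R_i$ quickly by trying all the nodes. If some node does give a disagreement, we want to move to that node and continue the construction above it.

The difficulty is that splittings can take a long time to find. A quickly decidable tree must admit nodes before it knows where the splittings are, and the disagreement may occur at a node which has missed them. So we allow misses, but charge for them. Splittings are found in rounds. A path earns one unit of credit every three rounds and pays one unit for each miss. A path whose credit stays bounded below misses at most about a third of the rounds, so any two such paths have infinitely many successful rounds in common, and they split. A path that runs out of credit reaches a dead end. But if we save up one extra unit before looking for a disagreement, then we can continue from any node that we find.

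\section{Conditions}

Given a function $c\colon 2^{<\omega}\to\mathbb{Z}$, we call $c(\tau)$ the \emph{credit} of $\tau$. For each string $\sigma$, define a tree with root $\sigma$ by
\[ T_c(\sigma)=\{\tau\succeq\sigma : c(\rho)\geq c(\sigma)-1 \text{ whenever } \sigma\preceq\rho\preceq\tau\}. \]
This tree may have dead ends. A \emph{path} through it is a sequence $Y\succ\sigma$ with $Y\res n\in T_c(\sigma)$ for all $n\geq|\sigma|$.

Say that $\tau$ is a \emph{safe extension} of $\sigma$, written $\sigma\sqsubseteq_c\tau$, if $\tau\in T_c(\sigma)$ and $c(\tau)\geq c(\sigma)$. In this case $T_c(\tau)\subseteq T_c(\sigma)$. It follows that $\sqsubseteq_c$ is transitive.

\begin{definition}\label{def:cond}
A \emph{condition} is a pair $(\sigma,c)$ such that:
\begin{itemize}
\item[(C1)] $c(\tau)$ is computable in time $2^{O(|\tau|)}$;
\item[(C2)] $c(\tau b)\geq c(\tau)-1$ for every string $\tau$ and bit $b$;
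\item[(C3)] $c$ is unbounded above on $T_c(\tau)$ for every $\tau\sqsupseteq_c\sigma$.
\end{itemize}
Its \emph{tree} is $T_c(\sigma)$. One condition \emph{extends} another if its tree is contained in the tree of the other.
\end{definition}

For example, the empty string together with $c(\tau)=|\tau|$ is a condition. If $(\sigma,c)$ is a condition and $\sigma\sqsubseteq_c\tau$, then $(\tau,c)$ is a condition extending it. The first lemma is the step of saving up one unit.

\begin{lemma}\label{lem:save}
For every condition $(\sigma,c)$ there is $\tau$ such that every node of $T_c(\tau)$, including $\tau$ itself, is a safe extension of $\sigma$.
\end{lemma}
\begin{proof}
By (C3), choose $\tau\in T_c(\sigma)$ with $c(\tau)\geq c(\sigma)+1$. Every $\rho\in T_c(\tau)$ lies in $T_c(\sigma)$ and has $c(\rho)\geq c(\tau)-1\geq c(\sigma)$.
\end{proof}

\section{Construction}

\subsection{Building splitting trees}

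Throughout this subsection, fix $e$ and a condition $(\sigma,c)$ such that
\begin{equation}\tag{$*$}
\text{for every $\tau\sqsupseteq_c\sigma$, the tree $T_c(\tau)$ contains two nodes that $e$-split.}
\end{equation}
We begin with the usual search for finitely many pairwise splittings.

\begin{lemma}\label{lem:search}
There is an algorithm which, on input $l$, prints a finite set of strings $F(l)$ such that:
\begin{itemize}
\item[\upshape(a)] any two distinct members of $F(l)$ $e$-split;
\item[\upshape(b)] every member of $F(l)$ has credit at least $l$;
\item[\upshape(c)] every $\tau\sqsupseteq_c\sigma$ with $|\tau|\leq l$ has a safe extension in $F(l)$.
\end{itemize}
\end{lemma}
\begin{proof}
These properties are decidable, so it suffices to show that such a set exists.

By ($*$) and Lemma \ref{lem:save} applied to $(\tau,c)$, every $\tau\sqsupseteq_c\sigma$ has two safe extensions that $e$-split. Their outputs are longer than $\Phi_e^\tau$. Repeating this, we see that $\tau$ has safe extensions with arbitrarily long outputs.

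It follows that any two strings $\tau,\tau'\sqsupseteq_c\sigma$ can be safely extended so as to $e$-split with each other. Indeed, take safe extensions $\tau_0,\tau_1$ of $\tau$ that $e$-split, and a safe extension $\rho$ of $\tau'$ whose output is longer than both of theirs. Then $\rho$ $e$-splits with $\tau_0$ or with $\tau_1$.

Now list the strings $\tau\sqsupseteq_c\sigma$ of length at most $l$. For each pair of positions in the list in turn, replace the two entries by safe extensions that $e$-split. Finally, use (C3) to replace each entry by a safe extension with credit at least $l$. The resulting list is as required.
\end{proof}

\begin{lemma}\label{lem:split}
There is a condition $(\sigma,c')$ extending $(\sigma,c)$ whose tree is $e$-splitting.
\end{lemma}
\begin{proof}
Adding a constant to $c$ changes none of its trees, so assume that $c(\sigma)=0$. Take the algorithm of Lemma \ref{lem:search} and define
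\[ l_0=|\sigma|,\qquad F_k=F(l_k),\qquad l_{k+1}=l_k+(\text{the running time of the algorithm on input } l_k). \]
Then $l_{k+1}>l_k$, and the members of $F_k$ have length at most $l_{k+1}$ because the algorithm prints them.

A string or sequence \emph{hits} $F_k$ if it has an initial segment in $F_k$, and otherwise it \emph{misses} $F_k$. Say that $F_k$ is \emph{due} at $\tau$ if $l_{k+1}\leq|\tau|$. In that case an extension of $\tau$ hits $F_k$ if and only if $\tau$ does. Let $\due(\tau)$ be the number of $k$ such that $F_k$ is due at $\tau$, and let $\miss(\tau)$ be the number of these $k$ for which $\tau$ misses $F_k$. Put
\[ d(\tau)=\left\lfloor \frac{\due(\tau)}{3}\right\rfloor-\miss(\tau),\qquad c'(\tau)=\min\{c(\tau),d(\tau)\}. \]
We have $c'\leq c$ and $c'(\sigma)=c(\sigma)=0$. Hence $T_{c'}(\sigma)\subseteq T_c(\sigma)$, and $\sigma\sqsubseteq_{c'}\tau$ implies $\sigma\sqsubseteq_c\tau$. We check that $(\sigma,c')$ is a condition.

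\smallskip

(C1) Given $\tau$, run the algorithm on $l_0,l_1,\ldots$ in succession, for a total of $\max\{0,|\tau|-l_0\}$ steps. The runs that finish print exactly the sets due at $\tau$. So $d$ is computable in polynomial time, and $c'$ in time $2^{O(|\tau|)}$.

\smallskip

(C2) When a bit is appended, at most one new set falls due. So $d$ drops by at most one, and hence so does $c'$.

\smallskip

(C3) Let $\tau\sqsupseteq_{c'}\sigma$, so that also $\tau\sqsupseteq_c\sigma$. Let $k$ be least with $|\tau|\leq l_k$. Starting from $\tau_k=\tau$, use (c) to choose
\[ \tau_k\sqsubseteq_c\tau_{k+1}\sqsubseteq_c\tau_{k+2}\sqsubseteq_c\cdots\qquad\text{with }\tau_{j+1}\in F_j\text{ for all }j\geq k. \]
This is possible because $|\tau_j|\leq l_j$ at each step. By (b), $c(\tau_j)\to\infty$. So $Z=\bigcup_j\tau_j$ is infinite, and it is a path through $T_c(\tau)$.

Now $Z$ hits $F_j$ for all $j\geq k$, while the sets $F_j$ with $j\leq k-2$ are already due at $\tau$. So the only new miss that $Z$ can incur after $\tau$ is $F_{k-1}$, and
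\[ \miss(\rho)\leq\miss(\tau)+1\qquad\text{whenever }\tau\preceq\rho\prec Z. \]
Thus $d(\rho)\geq d(\tau)-1$ for all such $\rho$, and $d(\tau_j)\to\infty$. Since $c$ has the same two properties, so does $c'$. That is, $Z$ is a path through $T_{c'}(\tau)$ and $c'(\tau_j)\to\infty$.

\smallskip

It remains to show that $T_{c'}(\sigma)$ is $e$-splitting. Let $Y$ and $Z$ be distinct paths through it. Since $d(Y\res l_n)\geq -1$, the path $Y$ misses at most $n/3+1$ of the sets $F_0,\ldots,F_{n-1}$, and the same is true of $Z$. So at least $n/3-2$ of these sets are hit by both. As $n$ is arbitrary, both paths hit $F_k$ for infinitely many $k$. They have only finitely many common initial segments, and by (b) each of these belongs to $F_k$ for only finitely many $k$. So for some $k$ they extend distinct members of $F_k$, and these $e$-split by (a).
\end{proof}

\subsection{Construction of $A$}

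We define a sequence of conditions, each extending the one before. Start with the empty string and $c(\tau)=|\tau|$, and consider the requirements one at a time, in any order of type $\omega$. Let $(\sigma,c)$ be the current condition.

\begin{description}
\item[Step for $\mc{M}_e$.] If there is $\tau\sqsupseteq_c\sigma$ such that no two nodes of $T_c(\tau)$ $e$-split, pass to $(\tau,c)$. Otherwise ($*$) holds, and we pass to the condition given by Lemma \ref{lem:split}.

\item[Step for $\mc{L}_{\la e,i\ra}$.] Take $\tau$ as in Lemma \ref{lem:save}. Call a string $\rho$ \emph{bad} if, for some $x$, both $\Psi_e[\rho](x)$ and $R_i(x)$ converge and their values differ. If some $\rho\in T_c(\tau)$ is bad, then $\sigma\sqsubseteq_c\rho$, and we pass to $(\rho,c)$. Otherwise pass to $(\tau,c)$.

\item[Step for $\mc{P}_e$.] Take $\tau$ as in Lemma \ref{lem:save}, and let $b=1-W_e(|\tau|)$. By (C2), $\tau b\in T_c(\tau)$, so $\sigma\sqsubseteq_c\tau b$. Pass to $(\tau b,c)$.
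\end{description}

The root of each condition lies in the trees of all earlier conditions, and each step for a $\mc{P}$ requirement makes the root longer. So the union of the roots is an infinite sequence $X$, which is a path through every tree chosen in the construction. Let $A=\widehat{X}$.

\section{Verification}

The following three lemmas, together with $A\equiv_T X$, prove Theorem \ref{thm:main}.

\subsection{Non-computability}

\begin{lemma}
$X$ is not computable.
\end{lemma}
\begin{proof}
The step for $\mc{P}_e$ makes $X$ differ from $W_e$, so $X$ is not even c.e.
\end{proof}

\subsection{Minimality}

\begin{lemma}
If $Y=\Phi_e^X$ is total, then $Y$ is computable or $X\leq_T Y$.
\end{lemma}
\begin{proof}
Let $T$ be the tree chosen at the step for $\mc{M}_e$. It is computable, and $X$ is a path through it.

Suppose that no two nodes of $T$ $e$-split. To compute $Y(n)$, search for $\rho\in T$ with $|\Phi_e^\rho|>n$ and output $\Phi_e^\rho(n)$. Any long enough initial segment of $X$ is such a node, and all such nodes give the same value.

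Otherwise $T$ is $e$-splitting. Then $X$ is the only path through the $Y$-computable tree $\{\rho\in T:\Phi_e^\rho\prec Y\}$. By K\"onig's lemma, for each $n$ there is a level of this tree beyond $n$ at which all nodes have the same first $n$ bits. Using $Y$ we can find such a level and read off $X\res n$.
\end{proof}

\subsection{Lowness for speed}

\begin{lemma}
$A$ is low-for-speed.
\end{lemma}
\begin{proof}
Suppose that $R_i$ is total and $\Psi_e^A=R_i$. Then no initial segment of $X$ is bad for $\mc{L}_{\la e,i\ra}$. So the step for this requirement chose a condition $(\tau,c)$ whose tree has no bad nodes.

Consider the following algorithm, which uses no oracle. On input $x$, for $n=|\tau|,|\tau|+1,\ldots$ in turn, run $\Psi_e[\rho](x)$ for every $\rho\in T_c(\tau)$ of length $n$, and output the first value obtained. Since no node is bad, any value obtained equals $R_i(x)$.

Round $n$ examines at most $2^n$ strings. Each needs at most $n+1$ evaluations of $c$ to test membership in the tree, and then fewer than $2^n$ steps of $\Psi_e$, which read at most $2^n$ symbols of $x$. By (C1), all rounds up to round $n$ together take time $2^{O(n)}$, with a constant independent of $x$.

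Suppose that $\Psi_e^A(x)$ halts in $t$ steps, and let $n\geq|\tau|$ be least with $2^n>t$. Then $X\res n\in T_c(\tau)$ and $\Psi_e[X\res n](x)$ converges, so the algorithm halts by round $n$. Since $2^n\leq 2^{|\tau|}+2t$, its running time is at most $p(t)$ for an increasing polynomial $p$ which does not depend on $x$.
\end{proof}

\end{document}
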